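\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\se}{\operatorname{se}}
\newcommand{\sd}{\operatorname{sd}}

\title{Exact Inference on Average Treatment Effects\\ with Small Treatment Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct finite-sample tests and bounded confidence intervals for average treatment effects when a treatment group has as few as two units. Each group's outcome has an unknown log-concave density. Symmetry, known bounds, constant effects, equal variances, and a large control group are not required. The main theorem shows that, for a family of statistics and at every sample size, the exponential distribution is exactly least favorable among all log-concave distributions. This extends Gr\"unbaum's inequality from one observation to samples and gives critical values that cannot be improved. One resulting test is the most powerful scale-invariant test against shifts of the least favorable law. Another has exactly computable size for any contrast of group means and matches the known-variance Wald bound to first order as the groups grow. Allowing every unit its own error scale and shape at most doubles the size of the first test. We also obtain bounded intervals for quantile effects in groups too small for the sign test to reject.
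\end{abstract}

\section{Introduction}

A researcher who lets effects differ across treatment histories, cohorts, or arms is often left with a handful of units in each group. No central limit theorem applies to such a group, and the controls need not reveal the distribution of its outcomes. \citet{DP} address this problem for quantile effects. Following \citet{CHJ}, they use the fact that the indicator of falling below the true quantile is Bernoulli whatever the error distribution.

Their approach leaves three problems open. It reaches the average effect only in models where that effect coincides with a quantile effect. Its validity is asymptotic in the size of the control group. And, as they point out, the two-sided $5\%$ sign test never rejects with five or fewer treated units. The first problem is the hardest, because a mean has no distribution-free pivot \citep{BS}. Methods for average effects with few treated units typically assume that errors are normal, or symmetric, or distributed like those of the controls. A treatment that helps a few units a great deal and the rest a little can violate all three assumptions.

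This paper solves the three problems for outcomes with log-concave densities, a nonparametric class that contains the normal law and many skewed laws. The role of the Bernoulli distribution is taken by the exponential distribution. In its simplest form, our main result says that if $W_1,\ldots,W_N$ are IID and log-concave with mean $\theta$, then for every $k\le N$
\begin{equation}\label{eq:intro}
P\bigl(\text{the average of the $k$ smallest $W_j$ exceeds }\theta\bigr)
\end{equation}
is largest when $-W_j$ is exponential. A one-sided trimmed mean is therefore a confidence bound for the mean with a known exact level, just as an order statistic is a confidence bound for the median.

Theorem \ref{thm:main} proves this for a larger family of statistics, which gives finite bounds at arbitrarily high confidence for every $N\ge2$. It also covers Student's statistic at conventional levels when $N\le5$. Theorem \ref{thm:blocks} finds the exact size of a blocked version of \eqref{eq:intro} for contrasts of several groups with different sizes and unknown distributions. Theorem \ref{thm:hetero} allows each observation its own distribution, which accommodates covariates and arbitrary heteroskedasticity. Theorem \ref{thm:power} establishes finite-sample optimality for one of the tests and first-order equivalence to the Wald bound for another.

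The probability \eqref{eq:intro} is a nonlinear functional of the distribution, so the usual reduction to extreme points of the log-concave class does not apply. We instead move the quantile function of $W_j$ along a straight line toward that of the reflected exponential law. The velocity of each observation is then a concave function of its value. The rejection probability changes at a rate given by the average velocity on the boundary of the rejection region. Our regions have flat boundaries, and on them Pr\'ekopa's theorem and scale invariance force an observation to be less dispersed than it is unconditionally, with the same mean. Concavity then makes the rate nonnegative.

\paragraph{Related Literature.} First, we add to the work on few treated units surveyed by \citet{AFW}. \citet{CT} and \citet{FP} learn the error distribution of the treated from the controls. \citet{IM}, using an inequality of \citet{BaSz}, allow unequal variances but need normal group-level estimators. The sign-change tests of \citet{CRS} need symmetry and, like the sign test, cannot reject in very small groups. We borrow from these last papers the reduction of the data to a few independent estimators, and replace normality or symmetry by log-concavity.

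Second, there is a literature on finite-sample nonparametric inference for a mean. \citet{RW} obtain valid and asymptotically efficient intervals for bounded data. Recent advances include the proof of Gaffke's conjecture by \citet{VT} and the work of \citet{Ming} and \citet{ZD}. These methods need a known bound on the support. Ours are location and scale equivariant and need none.

Third, the closest work concerns shape restrictions. The case $N=1$ of \eqref{eq:intro} is the functional form of the inequality of \citet{Gr}, $P(W>EW)\le1-1/e$. \citet{HK} derive exponentially calibrated bounds for quantiles from a pathwise convexity argument, and \citet{BP} give conservative limits for life distributions with monotone failure rate. Combining \citet{HK} with Gr\"unbaum's inequality bounds the mean from below, but only through the $1/e$-quantile. The case $k=1$ of Theorem \ref{thm:main} and its Student part rest on the same pathwise idea; the case $k\ge2$ needs the new argument. The convex-hull interval of \citet{KBW} is valid here by Gr\"unbaum's inequality, but needs seven observations for $95\%$ coverage and does not attain the Wald length. \citet{Pin} finds exact tail bounds for one log-concave variable, and \citet{RD} use exponential Chernoff bounds for sums. To our knowledge, the exact inequalities for sums and trimmed sums below are new. Our proofs use the skewness ordering of \citet{vZ} and crossing arguments in the style of \citet{KN} and \citet{Wh}.

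\section{Illustrative Example and Preview of the Results}\label{sec:preview}

In the temperature and growth application of \citet{DP}, the control profile has 49 countries and one treatment profile has four. Ignoring covariates, write
\[
Y_i=\mu_0+\theta D_i+\epsilon_i,\qquad E[\epsilon_i\mid D_i]=0,
\]
where $D_i$ indicates that profile. The distribution of $\epsilon_i$ may differ between the two groups, so effects may be heterogeneous and $\theta$ need not be a quantile effect. Four observations all fall on the same side of their median with probability $1/8$. The $95\%$ sign interval is therefore the whole real line, even with infinitely many controls.

\paragraph{Preview of the Testing Procedure.} Without looking at outcomes, assign twelve different controls to each treated unit. Let $W_j$ be the outcome of treated unit $j$ minus the average of its controls. If the errors are independent and log-concave, with a common law in each group, then $W_1,\ldots,W_4$ are IID and log-concave with mean $\theta$. Consider the interval
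\begin{equation}\label{eq:preview}
\Bigl[\ \bar W-\kappa\,(\max_jW_j-\bar W),\ \ \bar W+\kappa\,(\bar W-\min_jW_j)\ \Bigr].
\end{equation}
Choose $\kappa$ so that the lower endpoint exceeds the mean with probability $0.025$ when $-W_j$ is exponential. Formula \eqref{eq:level} below gives $\kappa\approx4.2$. Our results imply the following.
\begin{enumerate}
\item The interval has coverage at least $95\%$ for every pair of log-concave error laws, with no correction for estimating the control mean.
\item The worst-case error probability at each endpoint is exactly $0.025$.
\item With $\kappa\approx5.5$, the interval remains valid when every country has its own log-concave error law.
\end{enumerate}

\section{Setup}\label{sec:setup}

Unit $i$ has outcome $Y_i$ and treatment profile $D_i\in\{0,\ldots,M\}$. All probabilities are conditional on the profiles. Group $m$ has $n_m\ge2$ units. We call a random variable \emph{log-concave} if it has a density whose logarithm is a concave function with values in $[-\infty,\infty)$.

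\begin{assumption}[Sampling]\label{a:sampling}
Outcomes are independent across units, and those in group $m$ have a common distribution $F_m$.
\end{assumption}

\begin{assumption}[Shape]\label{a:shape}
Each $F_m$ is log-concave.
\end{assumption}

Let $\mu_m$ and $v_m^2$ be the mean and variance of $F_m$. The parameter is a contrast $\theta=\sum_m\lambda_m\mu_m$ with known nonzero weights. Under random assignment, $\mu_1-\mu_0$ is an average treatment effect. We test
\[
H_0:\theta\le\theta_0
\]
by rejecting when a lower confidence bound exceeds $\theta_0$.

\paragraph{Block estimators.} Fix an integer $N$ with $2\le N\le\min_mn_m$. Independently of the outcomes, form $N$ disjoint blocks, each with $b_m=\lfloor n_m/N\rfloor$ units from group $m$. Let $\bar Y_{m,j}$ be the average for group $m$ in block $j$, and set
\[
W_j=\sum_{m=0}^M\lambda_m\bar Y_{m,j},\qquad j=1,\ldots,N.
\]
Sums of independent log-concave variables are log-concave. Hence, under Assumptions \ref{a:sampling}--\ref{a:shape}, the $W_j$ are IID and log-concave with mean $\theta$. Theorem \ref{thm:hetero} uses only the following weaker condition, however the $W_j$ are constructed.

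\begin{assumption}[Heterogeneous estimators]\label{a:hetero}
$W_1,\ldots,W_N$ are independent and log-concave with mean $\theta$. Their distributions may otherwise differ arbitrarily.
\end{assumption}

\subsection{Discussion of the Assumptions}

Some restriction on the tails is unavoidable, since an event too rare to be observed can move a mean arbitrarily far \citep{BS}. Log-concavity provides one without asking the researcher for a bound or a tuning constant. It covers the normal, logistic, Laplace, uniform, and Gumbel laws, the gamma and Weibull laws with shape at least one, and all their truncations and convolutions. It places no link between the distributions of different groups.

It is still a substantive restriction. It excludes discrete, multimodal, and polynomially tailed outcomes, and the median restriction of \citet{DP} requires nothing comparable. The assumption is the price of reaching the average effect and the smallest groups.

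\subsection{Examples and Special Cases}

\paragraph{Difference-in-differences with staggered adoption.} Let groups be adoption cohorts, with group $0$ never treated, and let $Y_i$ be the change in the outcome between a pretreatment and a posttreatment date. Under parallel trends in means and no anticipation, $\mu_1-\mu_0$ is the average effect on cohort $1$. Unit fixed effects drop out. Assumption \ref{a:shape} holds if, within a cohort, a unit's shocks and treatment effect are jointly log-concave. Shocks may be serially dependent, and effects may be heterogeneous, skewed, and correlated with the shocks.

\paragraph{A location-scale model with covariates.} Suppose $Y_i=Z_i'\gamma+\theta D_i+\epsilon_i$ with binary $D_i$, where $Z_i$ contains a constant, covariates, and lagged outcomes. Given all the $(Z_i,D_i)$, let the errors be independent and log-concave with mean zero and arbitrary unit-specific laws. Label the treated units $1,\ldots,N$. Split the controls into $N$ blocks, each with a regressor matrix of full column rank, and let $\widehat\gamma_j$ be the least squares estimate from block $j$. Then $W_j=Y_j-Z_j'\widehat\gamma_j$ satisfies Assumption \ref{a:hetero} conditionally on the regressors.

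\section{Inference on Treatment Effects}\label{sec:main}

\paragraph{Notation.} Throughout, $\xi,\xi_1,\xi_2,\ldots$ are independent standard exponential variables and $R_j=1-\xi_j$. Thus $R_j$ is log-concave with mean zero; we write $R=(R_1,\ldots,R_N)$. The variable $\Gamma_r$ is gamma with shape $r$ and unit scale, and $G_r$ is its distribution function. For $w\in\R^N$, let $w_{(1)}\le\cdots\le w_{(N)}$ be the ordered values, $\bar w_k$ the average of the $k$ smallest, $\bar w=\bar w_N$, and $\sd(w)^2=\sum_j(w_j-\bar w)^2/(N-1)$.

\subsection{The Testing Procedure}

For $1\le k\le N$ and $a_{k+1},\ldots,a_N\ge0$, define
\[
L_{k,a}(w)=\bar w_k-\sum_{j>k}a_j\,(w_{(j)}-\bar w_k).
\]
This bound averages the $k$ smallest values and then subtracts a multiple of the distance to each of the others. With $a=0$ it is the trimmed mean in \eqref{eq:intro}. We also consider Student's bound $L^{\rm St}_t(w)=\bar w-t\,\sd(w)/\sqrt N$.

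The \emph{exponential level} of a bound $L$ is
\[
\alpha(L)=P(L(R)>0).
\]
It involves no unknown quantity. For $k<N$ it is continuous in $a$ and tends to zero as $a_N\to\infty$.

The leading special case is
\[
L_c(w)=w_{(N)}-\frac1c\sum_{j=1}^N(w_{(N)}-w_j),\qquad 0<c\le N-1 .
\]
This is $L_{N-1,a}$ with $a_N=(N-1)/c-1$. It is also the lower endpoint of \eqref{eq:preview} with $\kappa=N/c-1$.

\begin{lemma}\label{lem:level}
With $\Gamma_{N-1}$ independent of $\xi$,
\begin{equation}\label{eq:level}
\alpha(L_c)=P\bigl(\Gamma_{N-1}<c\,(1-\xi/N)\bigr)\ \ge\ \tfrac12G_{N-1}(c).
\end{equation}
If $G_{N-1}(c)\le1/4$, then $c<\max\{1,N-2\}$. For every $\alpha\in(0,1/8]$ there is a unique $c_\alpha$ with $\alpha(L_{c_\alpha})=\alpha$. If $2\le N\le5$ and $0<\alpha\le0.04$, there is a $t\ge N-1$ with $\alpha(L^{\rm St}_t)=\alpha$.
\end{lemma}

\begin{proof}
See Appendix \ref{app:level}.
\end{proof}

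\subsection{Finite-Sample Size}

\begin{theorem}\label{thm:main}
Let $L$ be either (a) any $L_{k,a}$, or (b) $L^{\rm St}_t$ with $t\ge N-1$. If $W_1,\ldots,W_N$ are IID and log-concave with mean $\theta$, then
\[
P\bigl(L(W)>\theta\bigr)\le\alpha(L),
\]
with equality when $W_j=\theta+\sigma R_j$ for some $\sigma>0$. If $N=\min_mn_m$, the supremum of this probability over all $F_0,\ldots,F_M$ allowed by Assumptions \ref{a:sampling}--\ref{a:shape} equals $\alpha(L)$.
\end{theorem}

\begin{proof}
See Appendix \ref{app:main}.
\end{proof}

Taking $k=N$ gives a sharp Gr\"unbaum inequality for sample means:
\[
P(\bar W>\theta)\le G_N(N).
\]
The right side decreases from $1-1/e$ to $1/2$ as $N$ grows. Part (b) and Lemma \ref{lem:level} show that, in the groups of two to five units where the sign test fails, Student's interval with exponential critical values has worst-case error exactly $0.025$ at each endpoint.

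When all groups are larger, it pays to use blocks with several units from each. Averaging makes the $W_j$ less skewed, and the next result accounts for this exactly. Let $\Sigma=\{\sigma\in[0,1]^{M+1}:\sum_m\sigma_m=1\}$. For independent gamma variables $\Gamma^{m,j}$ with shapes $b_m$, put
\[
W_j^\sigma=\sum_{m=0}^M\sigma_m\bigl(1-\Gamma^{m,j}/b_m\bigr),
\qquad
p_k=\max_{\sigma\in\Sigma}P\bigl(\bar W^\sigma_k>0\bigr).
\]
For a comparison of two groups, this is a maximum over one scalar.

\begin{theorem}\label{thm:blocks}
For every $N$ and $1\le k\le N$, the supremum of $P(\bar W_k>\theta)$ over all $F_0,\ldots,F_M$ allowed by Assumptions \ref{a:sampling}--\ref{a:shape} equals $p_k$.
\end{theorem}

\begin{proof}
See Appendix \ref{app:blocks}.
\end{proof}

We now drop identical distributions.

\begin{theorem}\label{thm:hetero}
Suppose Assumption \ref{a:hetero} holds and $G_{N-1}(c)\le1/4$. Then
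\[
P\bigl(L_c(W)>\theta\bigr)\le G_{N-1}(c)\le2\,\alpha(L_c).
\]
\end{theorem}

\begin{proof}
See Appendix \ref{app:hetero}.
\end{proof}

So for any $\alpha\le1/4$, taking $c$ to be the $\alpha$-quantile of $\Gamma_{N-1}$ gives a valid bound under arbitrary heteroskedasticity. Its worst-case error is at least $\alpha/2$. The proof conditions on the largest observation and applies the following sharp tail inequality to the others.

\begin{proposition}\label{prop:gamma}
Let $X_1,\ldots,X_n$ be independent and log-concave, with $X_i\le1$ and $EX_i\le0$. If $\delta\ge1$, or if $n=1$ and $\delta>0$, then
\[
P(X_1+\cdots+X_n>\delta)\le P(R_1+\cdots+R_n>\delta)=G_n(n-\delta).
\]
\end{proposition}

\begin{proof}
See Appendix \ref{app:hetero}.
\end{proof}

\subsection{Power}

Let $\widehat\theta=\sum_m\lambda_m\bar Y_m$ be the full-sample estimator and $\se^2=\sum_m\lambda_m^2v_m^2/n_m$ its variance. Let $z_{1-\alpha}$ be the standard normal quantile. A test of $H_0:\theta\le0$ is \emph{scale invariant} if it is unchanged when $W$ is multiplied by a positive constant.

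\begin{theorem}\label{thm:power}
\leavevmode
\begin{enumerate}
\item[(a)] Let $N\ge2$ and $0<\alpha\le1/8$. Among the scale-invariant tests of $H_0:\theta\le0$ based on $W$ that have level $\alpha$ for all IID log-concave laws, the test $1\{L_{c_\alpha}(W)>0\}$ is most powerful against $W_j=\theta+\sigma R_j$, simultaneously for all $\theta,\sigma>0$.
\item[(b)] Fix $M$ and $\alpha\in(0,1/2)$. Suppose $N\to\infty$ and $N^2/\min_mn_m\to0$. Let $k$ be the largest integer with $p_k\le\alpha$, which exists for large $N$. Then, along every sequence of distributions satisfying Assumptions \ref{a:sampling}--\ref{a:shape},
\[
\bar W_k=\widehat\theta-z_{1-\alpha}\,\se+o_P(\se).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
See Appendix \ref{app:power}.
\end{proof}

The proof of part (a) uses the level constraint only at the reflected exponential law. At that law, therefore, ignorance of the shape costs an invariant test no power. Part (b) says that in large groups the finite-sample guarantee of Theorem \ref{thm:blocks} is free to first order at every log-concave law. In particular, for normal outcomes the bound matches the optimal bound with known variances, although it estimates no variance.

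\subsection{Confidence Regions for Average and Quantile Effects}

Our assumptions are preserved by reflection. Hence any of the lower bounds above with error probability at most $\alpha$ gives the interval $[L(W),-L(-W)]$, with coverage at least $1-2\alpha$.

The shape restriction also removes the small-group barrier for quantile effects. The following is a version of the bound of \citet{HK} for observations that are not identically distributed.

\begin{proposition}\label{prop:quantile}
Let $W_1,\ldots,W_N$ be independent and log-concave with a common $\tau$-quantile $q$. For every $r\in(0,1]$,
\[
P\Bigl(W_{(N)}-\frac{W_{(N)}-W_{(1)}}r>q\Bigr)\le(1-\tau)(1-\tau^r)^{N-1}.
\]
\end{proposition}

\begin{proof}
See Appendix \ref{app:quantile}.
\end{proof}

At $r=1$ the right side is $(1-\tau)^N$, the smallest positive level of the one-sided nonrandomized sign test. Letting $r$ decrease reaches every smaller level. In the model of \citet{DP} with a constant quantile effect $q$, take $W_j$ to be the treated outcome minus the reference quantile function. If that function is estimated with error at most $\delta_n$ at the treated units, with probability tending to one, subtracting $(2/r-1)\delta_n$ from the bound preserves its level asymptotically.

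Some questions remain open. We conjecture that Theorem \ref{thm:main}(b) holds for every $t\ge0$, but have proved it only for $t\ge N-1$ and, through part (a), for $t=0$. We do not claim that the factor $2$ in Theorem \ref{thm:hetero} is best possible. Finally, exactness refers to each endpoint separately, so two-sided coverage can exceed $1-2\alpha$.

\appendix

\section{Deformation toward the Exponential Law}\label{app:tools}

We use two standard facts. First, products and marginals of log-concave functions are log-concave \citep{Pr}. Second, suppose a density is positive and continuous on an open interval and zero elsewhere, and let $Q$ be its quantile function. The density is log-concave if and only if $1/Q'$ is concave on $(0,1)$ \citep[Proposition A.1]{Bob}.

We write $\Phi$ and $\phi$ for the standard normal distribution function and density, and $\phi_\eps(x)=\phi(x/\eps)/\eps$. For $0<s<1$, let $K_s=1/\min\{s,1-s\}$.

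\begin{lemma}[Crossing]\label{lem:cross}
Let $h:\R\to\R$ be concave and $K$-Lipschitz.
\begin{enumerate}
\item[(i)] Let $\eta$ be a finite signed measure with finite first absolute moment and total mass zero. If $\eta$ is nonnegative on an interval $A$ and nonpositive off $A$, then $\int h\,d\eta\ge-K|\int x\,d\eta|$.
\item[(ii)] Let $f$ be a probability density with $\int xf=\int hf=0$. Let $\rho\ge0$ be bounded, log-concave, and zero on $[y,\infty)$, where $y\le\infty$. Let $\pi$ be a finite sum of nonnegative point masses in $[y,\infty)$, possibly zero. If $\nu=\rho f\,dx-\pi$ has nonnegative total mass, then $\int h\,d\nu\ge-K|\int x\,d\nu|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $A$ is empty then $\eta=0$. Otherwise let $H(x)=\eta((x,\infty))=-\eta((-\infty,x])$. This function is nonnegative to the left of $A$, nonincreasing on $A$, and nonpositive to the right of $A$. So there is an $x_0\in[-\infty,\infty]$ with $H\ge0$ to its left and $H\le0$ to its right. By concavity, some $\beta\in[-K,K]$ satisfies $h'\ge\beta$ a.e.\ to the left of $x_0$ and $h'\le\beta$ a.e.\ to its right. Fubini's theorem gives
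\[
\int h\,d\eta=\int h'H\,dx\ge\beta\int H\,dx=\beta\int x\,d\eta .
\]

(ii) Let $\bar\nu$ be the total mass of $\nu$. The set $A=\{\rho>\bar\nu\}$ is an interval contained in $(-\infty,y)$. Apply (i) to $\eta=\nu-\bar\nu f\,dx$.
\end{proof}

\begin{lemma}[Path]\label{lem:path}
Let $Q$ be the quantile function of a log-concave law with mean zero, let $U$ be uniform on $(0,1)$, and set
\[
X^s=(1-s)\,Q(U)+s\,(1+\log U),\qquad 0\le s\le1 .
\]
Then $X^s$ is log-concave with mean zero, and $X^1$ has the law of $R_1$. For $0<s<1$, we have $dX^s/ds=h_s(X^s)$, where $h_s:\R\to\R$ is concave and $K_s$-Lipschitz, $Eh_s(X^s)=0$, and $h_s(0)\ge0$. If $Q\le1$, then $h_s\ge0$ on the positive part of the support of $X^s$.
\end{lemma}

\begin{proof}
Write $X^s=Q_s(U)$ and $I=1/Q'$. Then
\[
\frac1{Q_s'(u)}=\Bigl(\frac{1-s}{I(u)}+\frac su\Bigr)^{-1}.
\]
A weighted harmonic mean is jointly concave and nondecreasing in its arguments. Hence $1/Q_s'$ is concave and $X^s$ is log-concave. Both $Q(U)$ and $1+\log U$ have mean zero.

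Define $h_s(Q_s(u))=1+\log u-Q(u)$, and let $r(u)=I(u)/u$. Then
\[
h_s'(Q_s(u))=\frac{r(u)-1}{1-s+s\,r(u)} .
\]
The right side is increasing in $r$ and lies in $[-1/(1-s),1/s]$. Since $I$ is positive and concave, $r$ is nonincreasing. So $h_s$ is concave and $K_s$-Lipschitz, and we extend it linearly beyond the support. Clearly $Eh_s(X^s)=0$, and Jensen's inequality gives $h_s(0)\ge0$. If $Q\le1$, the value of $h_s$ at the right end of the support is $1-Q(1-)\ge0$, and concavity gives the last claim.
\end{proof}

\begin{lemma}[Comparison]\label{lem:compare}
Let $\mathcal S$ be a compact subset of a Euclidean space. Let $T(s,\sigma)$ be a random function, continuous on $[0,1]\times\mathcal S$, with $P(T(s,\sigma)=0)=0$ for every $(s,\sigma)$. Put
\[
\Psi_\eps(s,\sigma)=E\,\Phi(T/\eps),\qquad e_\eps(s,\sigma)=E\bigl[|T|\,\phi_\eps(T)\bigr].
\]
Suppose that $\partial_s\Psi_\eps(s,\sigma)$ exists and is at least $-K_se_\eps(s,\sigma)$ whenever $\eps>0$, $0<s<1$, and $\sigma$ maximizes $\Psi_\eps(s,\cdot)$. Then
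\[
\max_\sigma P(T(0,\sigma)>0)\le\max_\sigma P(T(1,\sigma)>0).
\]
\end{lemma}

\begin{proof}
Let $\Psi(s,\sigma)=P(T(s,\sigma)>0)$. Suppose $(s_n,\sigma_n)\to(s,\sigma)$ and $\eps_n\to0$. Since $T(s,\sigma)\ne0$ a.s., bounded convergence shows that $\Psi(s_n,\sigma_n)$ and $\Psi_{\eps_n}(s_n,\sigma_n)$ tend to $\Psi(s,\sigma)$, and that $e_{\eps_n}(s_n,\sigma_n)\to0$. Thus $\Psi$ is continuous and, by compactness, $\Psi_\eps\to\Psi$ and $e_\eps\to0$ uniformly.

The function $V_\eps(s)=\max_\sigma\Psi_\eps(s,\sigma)$ is continuous. Holding a maximizer at $s$ fixed shows that the lower right Dini derivative of $V_\eps$ at $s$ is at least $-K_s\sup e_\eps$. Hence, for $0<s_0<1/2$,
\[
V_\eps(1-s_0)\ge V_\eps(s_0)-K_{s_0}\sup e_\eps .
\]
Let $\eps\to0$ and then $s_0\to0$.
\end{proof}

In every application below, $T$ is Lipschitz in $(s,\sigma)$ with an integrable constant, and is a.s.\ differentiable at each fixed $(s,\sigma)$. Dominated convergence therefore allows us to differentiate $\Psi_\eps$ under the expectation.

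\section{Proofs for Section \ref{sec:main}}

\subsection{Proof of Lemma \ref{lem:level}}\label{app:level}

By the lack of memory of the exponential law, $N\min_j\xi_j$ is standard exponential and is independent of $\sum_j(\xi_j-\min_i\xi_i)$, which has the law of $\Gamma_{N-1}$. This gives the equality in \eqref{eq:level}. A change of variables shows that $G_r(xc)\ge x^rG_r(c)$ for $0\le x\le1$. Therefore
\[
\frac{\alpha(L_c)}{G_{N-1}(c)}\ge\int_0^N(1-u/N)^{N-1}e^{-u}\,du=\int_0^\infty e^{-v}e^{-u(v)}\,dv\ge\frac12,
\]
where $u(v)=N(1-e^{-v/N})\le v$.

Let $g_r=G_r'$. Since $G_{r+1}=G_r-g_{r+1}$, $g_{r+1}(r)=g_r(r)$, and $g_r$ decreases on $[r-1,r]$,
\[
G_{r+1}(r)-G_r(r-1)=\int_{r-1}^rg_r(x)\,dx-g_r(r)\ge0 .
\]
Hence $G_{N-1}(N-2)\ge G_2(1)=1-2/e>1/4$ for $N\ge3$. Also $G_1(1)>1/4$. This proves the second claim. The third follows because $\alpha(L_c)$ increases strictly and continuously from zero and exceeds $1/8$ at $c=\max\{1,N-2\}$.

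For the last claim, let $V=\sd(\xi_1,\ldots,\xi_N)/\bar\xi$. It is independent of $\bar\xi$, so $EV^2=1/E\bar\xi^2=N/(N+1)$. The function $y\mapsto G_N(N/y)$ is decreasing and convex on $[1,\infty)$, because its derivative is a negative multiple of $y^{-N-1}e^{-N/y}$. By Jensen's inequality,
\[
\alpha(L^{\rm St}_t)=E\,G_N\Bigl(\frac N{1+tV/\sqrt N}\Bigr)\ge G_N\Bigl(\frac N{1+t/\sqrt{N+1}}\Bigr).
\]
At $t=N-1$, the right side exceeds $0.36$, $0.19$, $0.09$, and $0.04$ for $N=2,3,4,5$ respectively. The left side is continuous in $t$ and tends to zero. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

By equivariance we may take $\theta=0$. Let $X^s_1,\ldots,X^s_N$ be independent copies of the path in Lemma \ref{lem:path} that starts at the law of $W_1$. Put $T(s)=L(X^s)$. For fixed differences between the coordinates, exactly one value of their average gives $L=0$, so $P(T(s)=0)=0$. We verify the hypothesis of Lemma \ref{lem:compare} with $\mathcal S$ a single point.

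Fix $0<s<1$, drop it from the notation, and let $f$ and $F$ be the density and distribution function of $X_1$. Define the random signed measure $\omega=\sum_j\partial_jL(X)\,\delta_{X_j}$. Location equivariance, scale equivariance, and the chain rule give, respectively,
\begin{equation}\label{eq:omega}
\omega(\R)=1,\qquad\int x\,d\omega=T,\qquad\partial_s\Psi_\eps=E\Bigl[\phi_\eps(T)\int h\,d\omega\Bigr].
\end{equation}

\paragraph{Part (a).} With $\bar a=1+\sum_{j>k}a_j$,
\[
\omega=\frac{\bar a}k\sum_{j\le k}\delta_{X_{(j)}}-\sum_{j>k}a_j\delta_{X_{(j)}} .
\]
Condition on $\mathcal F=(X_{(k+1)},\ldots,X_{(N)})$. Let $y=X_{(k+1)}$, or $y=\infty$ if $k=N$. The $k$ smallest observations, in random order, are then IID variables $V_1,\ldots,V_k$ with log-concave density $f1_{(-\infty,y)}/F(y)$. It follows that
\[
\nu:=E[\phi_\eps(T)\,\omega\mid\mathcal F]=\rho f\,dx-E[\phi_\eps(T)\mid\mathcal F]\sum_{j>k}a_j\delta_{X_{(j)}},
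\]
where
\[
\rho(x)=\frac{\bar a\,1\{x<y\}}{F(y)}\;E\Bigl[\phi_\eps\Bigl(\frac{\bar a}k(x+V_2+\cdots+V_k)-\sum_{j>k}a_jX_{(j)}\Bigr)\Bigm|\mathcal F\Bigr].
\]
The function $\rho$ is bounded, and it is log-concave by Pr\'ekopa's theorem. The negative atoms of $\nu$ lie in $[y,\infty)$. By \eqref{eq:omega}, $\nu$ has total mass $E[\phi_\eps(T)\mid\mathcal F]\ge0$ and first moment $E[T\phi_\eps(T)\mid\mathcal F]$. Lemma \ref{lem:cross}(ii) yields
\[
\int h\,d\nu\ge-K_sE\bigl[|T|\phi_\eps(T)\mid\mathcal F\bigr].
\]
Taking expectations gives $\partial_s\Psi_\eps\ge-K_se_\eps$.

\paragraph{Part (b).} Here
\[
\partial_jL(X)=\frac1N-\frac{t\,(X_j-\bar X)}{(N-1)\sqrt N\sd(X)},
\]
which is smaller for larger observations. By the Cauchy--Schwarz inequality, $\bar X-X_{(1)}\le(N-1)\sd(X)/\sqrt N$. So $t\ge N-1$ implies $T\le X_{(1)}$. Let $x^*$ be the largest observation with positive weight. The measure $\omega-\delta_T$ is nonnegative on an interval with endpoints $T$ and $x^*$ and nonpositive off it. By \eqref{eq:omega}, its mass and first moment are zero. Lemma \ref{lem:cross}(i) gives
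\[
\int h\,d\omega\ge h(T)\ge h(0)-K_s|T|\ge-K_s|T| ,
\]
and again $\partial_s\Psi_\eps\ge-K_se_\eps$.

\medskip
In both cases Lemma \ref{lem:compare} gives $P(L(W)>0)\le P(L(R)>0)$. The equality case follows from equivariance. Finally, suppose $N=n_m$, so that $b_m=1$. Let $\lambda_m(Y_i-\mu_m)$ have the law of $R_1$ in group $m$, and let the scales of the other groups tend to zero. The error probability then tends to $\alpha(L)$. \qed

\subsection{Proof of Theorem \ref{thm:blocks}}\label{app:blocks}

For unit $i$ of group $m$ in block $j$, let $X^s_{m,j,i}$ be an independent copy of the path that starts at the law of $\lambda_m(Y-\mu_m)$, where $Y\sim F_m$. Write $f_m$ for its density and $h_m$ for its velocity function at time $s$. For $\sigma\in\Sigma$, put
\[
V_j=\sum_m\frac{\sigma_m}{b_m}\sum_{i=1}^{b_m}X^s_{m,j,i},\qquad T(s,\sigma)=\bar V_k .
\]
The $V_j$ are IID with a density, so ties and the event $T=0$ have probability zero. Units of the same group within a block are exchangeable, and so are the blocks. Therefore
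\[
\partial_{\sigma_m}\Psi_\eps=\int x\rho_mf_m\,dx,\qquad
\partial_s\Psi_\eps=\sum_m\sigma_m\int h_m\rho_mf_m\,dx,
\]
where
\[
\rho_m(x)=\binom Nk\,E\Bigl[\phi_\eps\Bigl(\frac{V_1+\cdots+V_k}k\Bigr)1\bigl\{\max_{j\le k}V_j<\min_{j>k}V_j\bigr\}\Bigm|X^s_{m,1,1}=x\Bigr].
\]
The $V_j$ are linear in the underlying variables, so the indicator is that of a convex set. Hence $\rho_m$ is log-concave by Pr\'ekopa's theorem. Lemma \ref{lem:cross}(ii), with $\pi=0$, gives
\[
\partial_s\Psi_\eps\ge-K_s\sum_m\sigma_m|\partial_{\sigma_m}\Psi_\eps| .
\]

At a maximizer over the simplex $\Sigma$, the derivatives $\partial_{\sigma_m}\Psi_\eps$ take the same value for all $m$ with $\sigma_m>0$. Since $T$ is positively homogeneous of degree one in $\sigma$,
\[
\sum_m\sigma_m|\partial_{\sigma_m}\Psi_\eps|=\Bigl|\sum_m\sigma_m\partial_{\sigma_m}\Psi_\eps\Bigr|=\bigl|E[T\phi_\eps(T)]\bigr|\le e_\eps .
\]
So Lemma \ref{lem:compare} applies. At $s=0$ with equal $\sigma_m$, $T$ has the law of $(\bar W_k-\theta)/(M+1)$. At $s=1$, it has the law of $\bar W_k^\sigma$. Thus $P(\bar W_k>\theta)\le p_k$.

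Conversely, every $\sigma\in\Sigma$ with positive coordinates is realized by giving $\lambda_m(Y-\mu_m)$ the law of $\sigma_mR_1$. The probability is continuous in $\sigma$, so the supremum is $p_k$. \qed

\subsection{Proofs of Proposition \ref{prop:gamma} and Theorem \ref{thm:hetero}}\label{app:hetero}

\begin{proof}[Proof of Proposition \ref{prop:gamma}]
Replacing $1-X_i$ by $(1-X_i)/E(1-X_i)$ can only increase $X_i$, and preserves the hypotheses. So assume $EX_i=0$.

\emph{Step 1: Reduction to exponential shapes.} Let $X_i^s$ be independent paths starting at the laws of the $X_i$, with densities $f_i$ and velocity functions $h_i$ at time $s$. Put $T(s,\sigma)=\sum_i\sigma_iX_i^s-\delta$ for $\sigma\in[0,1]^n$. Since $\delta>0$, $T$ has no atom at zero. The function $\rho_i(x)=E[\phi_\eps(T)\mid X_i^s=x]$ is positive, bounded, and log-concave, and
\[
\partial_{\sigma_i}\Psi_\eps=\int x\rho_if_i\,dx,\qquad\partial_s\Psi_\eps=\sum_i\sigma_i\int h_i\rho_if_i\,dx .
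\]
At a maximizer, $\sigma_i>0$ implies $\int x\rho_if_i\ge0$. There is then a $y\in(0,\infty]$ with $\int_{-\infty}^yx\rho_if_i=0$. Lemma \ref{lem:cross}(ii), applied to $\rho_i1_{(-\infty,y)}$, gives $\int_{-\infty}^yh_i\rho_if_i\ge0$. The integral over $(y,\infty)$ is nonnegative by the last claim of Lemma \ref{lem:path}. So $\partial_s\Psi_\eps\ge0$, and Lemma \ref{lem:compare} gives
\[
P\Bigl(\sum_iX_i>\delta\Bigr)\le\max_{\sigma\in[0,1]^n}J(\sigma),\qquad J(\sigma)=P\Bigl(\sum_i\sigma_iR_i>\delta\Bigr).
\]
It remains to show that $J$ is nondecreasing in each coordinate. This is clear for $n=1$. For $n\ge2$ we locate the mode of an augmented sum, a device familiar from \citet{SzBa}.

\emph{Step 2: The mode of an exponential sum.} Let $q$ be the density of $S=\sum_{i=1}^r\tau_i\xi_i$, where $r\ge3$ and $\tau_i>0$. Let $q_i$ be the density of $S+\tau_i\xi$. Since $xe^{-x}$ is the density of $\xi_i+\xi$, and by differentiating the convolution,
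\begin{equation}\label{eq:gammaid}
y\,q(y)=\sum_i\tau_iq_i(y),\qquad\tau_iq_i'=q-q_i .
\end{equation}
Let $y^*$ be a mode of $q$. Differentiating the first identity at $y^*$ gives $q(y^*)=\sum_i\{q(y^*)-q_i(y^*)\}$. Each term is nonnegative, because $q_i\le\max q$. Hence
\[
(ES-y^*)\,q(y^*)=\sum_i\tau_i\{q(y^*)-q_i(y^*)\}\le q(y^*)\max_i\tau_i .
\]
As $q$ is log-concave, it is nondecreasing on $(-\infty,ES-\max_i\tau_i]$.

\emph{Step 3: Equal scales.} By continuity we may take all $\sigma_i>0$. Let $H=\sum_i\sigma_i\xi_i$ have density $p$, and let $y=\sum_i\sigma_i-\delta$, so that $J=P(H<y)$. This is zero for $y\le0$. Let $q$ be the density of $H+\sigma_1\xi$. For $y>0$, the two calculations behind \eqref{eq:gammaid} give
\[
\partial_{\sigma_1}J=p(y)-q(y)=\sigma_1q'(y).
\]
Since $\delta\ge1\ge\max_i\sigma_i$, we have $y\le E(H+\sigma_1\xi)-\max_i\sigma_i$. Step 2 gives $q'(y)\ge0$. The same holds for every coordinate, so $J$ is largest at $\sigma=(1,\ldots,1)$.
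\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hetero}]
Take $\theta=0$. Condition on the index $j$ of the largest observation and on its value $y$. If $y\le0$, then $L_c(W)\le0$. If $y>0$, the variables $X_i=W_i/y$, $i\ne j$, are conditionally independent, each being a rescaled copy of $W_i$ truncated to $(-\infty,y)$. They are log-concave, are at most $1$, and have nonpositive means. Moreover,
\[
L_c(W)>0\iff\sum_{i\ne j}X_i>N-1-c .
\]
By Lemma \ref{lem:level}, $\delta=N-1-c$ is at least $1$ if $N\ge3$ and is positive if $N=2$. Proposition \ref{prop:gamma}, with $n=N-1$, bounds the conditional probability by $G_{N-1}(c)$. The second inequality of the theorem is \eqref{eq:level}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:power}}\label{app:power}

\paragraph{Part (a).} By invariance take $\sigma=1$. An invariant test is a function of the direction $w=W/\|W\|$. For $W_j=\theta+R_j$ with $\theta\ge0$, the direction has density
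\[
f_\theta(w)=e^{-N(1+\theta)}\int_0^\infty r^{N-1}e^{r\sum_jw_j}\,1\{rw_{(N)}<1+\theta\}\,dr
\]
on the sphere. Fix $\theta>0$. If $w_{(N)}\le0$, then $e^{N\theta}f_\theta/f_0=1$. If $w_{(N)}>0$, put $v=\sum_j(1-w_j/w_{(N)})$ and substitute $u=rw_{(N)}$ to obtain
\[
e^{N\theta}\frac{f_\theta(w)}{f_0(w)}
=1+\frac{\int_1^{1+\theta}u^{N-1}e^{(u-1)(N-v)}\,du}{\int_0^1u^{N-1}e^{(u-1)(N-v)}\,du}.
\]
This exceeds $1$ and is strictly decreasing in $v$. By the Neyman--Pearson lemma, the most powerful invariant test with level $\alpha$ at $\theta=0$ rejects on $\{w_{(N)}>0,\ v<c_\alpha\}=\{L_{c_\alpha}(W)>0\}$. By Theorem \ref{thm:main}, this test has level $\alpha$ over the whole null.

\paragraph{Part (b).} Let $b=\min_mb_m$, so that $N/b\to0$. Let $v^2=\operatorname{Var}W_1$ and $Z_j=(W_j-\theta)/v$. Then $Z_j$ is a sum of independent centered log-concave terms, each with variance at most $1/b$. A standardized log-concave variable satisfies $P(|X|>x)\le e^{1-x}$ \citep[Lemma 5.7]{LV}. So the third absolute moments of these terms sum to at most $C/\sqrt b$, for a universal constant $C$.

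For a sum of independent centered variables with total variance one, the $L^1$-Wasserstein distance to the standard normal law is at most the sum of the third absolute moments \citep{Gol}. We can thus couple the $Z_j$ with IID standard normal variables $\zeta_j$ so that
\begin{equation}\label{eq:couple}
E\,N^{-1/2}\sum_j|Z_j-\zeta_j|\le C\sqrt{N/b}\to0 .
\end{equation}

Let $A_d$ be the sum of the $d$ largest $\zeta_j$, let $\beta_d=EA_d/\sqrt N$, and let $\bar d=\lceil\sqrt N\rceil$. The Gaussian Poincar\'e inequality gives $\operatorname{Var}A_d\le d$. The sum of the $k$ smallest coordinates is $1$-Lipschitz in the $\ell^1$ norm. Hence, by \eqref{eq:couple},
\begin{equation}\label{eq:expand}
N^{-1/2}\sum_{j\le N-d}Z_{(j)}=\sqrt N\bar Z-\beta_d+o_P(1),
\end{equation}
and $\sqrt N\bar Z$ converges in law to $\mathcal N(0,1)$. Both statements hold along every sequence of log-concave laws and every sequence $d\le\bar d$. By Theorem \ref{thm:blocks}, it follows that $p_{N-d}=1-\Phi(\beta_d)+o(1)$ uniformly in $d\le\bar d$.

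Now $\beta_0=0$ and $|\beta_{d+1}-\beta_d|\le E\max_j|\zeta_j|/\sqrt N\to0$. Also, $A_{\bar d}$ is at least the sum of the maxima of $\bar d$ disjoint sets of $\lfloor N/\bar d\rfloor$ variables, so $\beta_{\bar d}\to\infty$. For large $N$, the smallest $d$ with $p_{N-d}\le\alpha$ therefore lies in $[1,\bar d]$. From $p_{N-d}\le\alpha<p_{N-d+1}$ we get $\beta_d\to z_{1-\alpha}$. With $k=N-d$ we have $N/k\to1$, and \eqref{eq:expand} gives
\[
\bar W_k=\bar W-z_{1-\alpha}\,v/\sqrt N+o_P(v/\sqrt N).
\]
Finally, $Nb_m/n_m\to1$ for every $m$. So $v^2/(N\se^2)\to1$, and
\[
E(\bar W-\widehat\theta)^2=\sum_m\lambda_m^2v_m^2\Bigl(\frac1{Nb_m}-\frac1{n_m}\Bigr)=o(\se^2).
\]
This proves the expansion. \qed

\subsection{Proof of Proposition \ref{prop:quantile}}\label{app:quantile}

Take $q=0$, and let $H_i$ be the distribution function of $W_i$. The event in question is $\{W_{(N)}>0,\ W_{(1)}>(1-r)W_{(N)}\}$. Its probability is
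\[
\sum_j\int_0^\infty\prod_{i\ne j}\bigl\{H_i(y)-H_i((1-r)y)\bigr\}\,dH_j(y).
\]
Each $H_i$ is log-concave, so $H_i((1-r)y)\ge H_i(y)^{1-r}\tau^r$. The function $p\mapsto p-p^{1-r}\tau^r$ is convex on $[\tau,1]$ and vanishes at $\tau$. It is therefore at most $\beta(p-\tau)$, where $\beta=(1-\tau^r)/(1-\tau)$. The probability is thus at most
\[
\beta^{N-1}\int_0^\infty d\Bigl[\prod_i\{H_i(y)-\tau\}\Bigr]=\beta^{N-1}(1-\tau)^N,
\]
which is the stated bound. \qed

\begin{thebibliography}{99}\small

\bibitem[Alvarez et al.(2025)]{AFW} Alvarez, L., B. Ferman, and K. W\"uthrich (2025). Inference with few treated units. arXiv:2504.19841.

\bibitem[Bahadur and Savage(1956)]{BS} Bahadur, R. R., and L. J. Savage (1956). The nonexistence of certain statistical procedures in nonparametric problems. \emph{Ann. Math. Statist.} 27, 1115--1122.

\bibitem[Bakirov and Sz\'ekely(2006)]{BaSz} Bakirov, N. K., and G. J. Sz\'ekely (2006). Student's $t$-test for Gaussian scale mixtures. \emph{J. Math. Sci.} 139, 6497--6505.

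\bibitem[Barlow and Proschan(1966)]{BP} Barlow, R. E., and F. Proschan (1966). Tolerance and confidence limits for classes of distributions based on failure rate. \emph{Ann. Math. Statist.} 37, 1593--1601.

\bibitem[Bobkov(1996)]{Bob} Bobkov, S. (1996). Extremal properties of half-spaces for log-concave distributions. \emph{Ann. Probab.} 24, 35--48.

\bibitem[Canay et al.(2017)]{CRS} Canay, I. A., J. P. Romano, and A. M. Shaikh (2017). Randomization tests under an approximate symmetry assumption. \emph{Econometrica} 85, 1013--1030.

\bibitem[Chernozhukov et al.(2009)]{CHJ} Chernozhukov, V., C. Hansen, and M. Jansson (2009). Finite sample inference for quantile regression models. \emph{J. Econometrics} 152, 93--103.

\bibitem[Conley and Taber(2011)]{CT} Conley, T. G., and C. R. Taber (2011). Inference with ``difference in differences'' with a small number of policy changes. \emph{Rev. Econ. Stat.} 93, 113--125.

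\bibitem[Dias and Pouzo(2021)]{DP} Dias, M., and D. Pouzo (2021). Inference on quantile treatment effects with small treatment groups. arXiv:2105.10965.

\bibitem[Ferman and Pinto(2019)]{FP} Ferman, B., and C. Pinto (2019). Inference in differences-in-differences with few treated groups and heteroskedasticity. \emph{Rev. Econ. Stat.} 101, 452--467.

\bibitem[Goldstein(2010)]{Gol} Goldstein, L. (2010). Bounds on the constant in the mean central limit theorem. \emph{Ann. Probab.} 38, 1672--1689.

\bibitem[Gr\"unbaum(1960)]{Gr} Gr\"unbaum, B. (1960). Partitions of mass-distributions and of convex bodies by hyperplanes. \emph{Pacific J. Math.} 10, 1257--1261.

\bibitem[Hanson and Koopmans(1964)]{HK} Hanson, D. L., and L. H. Koopmans (1964). Tolerance limits for the class of distributions with increasing hazard rates. \emph{Ann. Math. Statist.} 35, 1561--1570.

\bibitem[Ibragimov and M\"uller(2010)]{IM} Ibragimov, R., and U. K. M\"uller (2010). $t$-statistic based correlation and heterogeneity robust inference. \emph{J. Bus. Econ. Statist.} 28, 453--468.

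\bibitem[Karlin and Novikoff(1963)]{KN} Karlin, S., and A. Novikoff (1963). Generalized convex inequalities. \emph{Pacific J. Math.} 13, 1251--1279.

\bibitem[Kuchibhotla et al.(2024)]{KBW} Kuchibhotla, A. K., S. Balakrishnan, and L. Wasserman (2024). The HulC: confidence regions from convex hulls. \emph{J. R. Stat. Soc. B} 86, 586--622.

\bibitem[Lov\'asz and Vempala(2007)]{LV} Lov\'asz, L., and S. Vempala (2007). The geometry of logconcave functions and sampling algorithms. \emph{Random Structures Algorithms} 30, 307--358.

\bibitem[Ming et al.(2026)]{Ming} Ming, J., A. Ramdas, Y. Shen, R. Wang, and I. Waudby-Smith (2026). A triply efficient finite-sample confidence interval for bounded means. arXiv:2607.18661.

\bibitem[Pinelis(2026)]{Pin} Pinelis, I. (2026). Exact bounds on the distribution function of isotropic log-concave distributions. arXiv:2610.10289.

\bibitem[Pr\'ekopa(1973)]{Pr} Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34, 335--343.

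\bibitem[Romano and Wolf(2000)]{RW} Romano, J. P., and M. Wolf (2000). Finite sample nonparametric inference and large sample efficiency. \emph{Ann. Statist.} 28, 756--778.

\bibitem[Ryter and D\"umbgen(2024)]{RD} Ryter, D. B., and L. D\"umbgen (2024). On the tails of log-concave density estimators. arXiv:2409.17910.

\bibitem[Sz\'ekely and Bakirov(2003)]{SzBa} Sz\'ekely, G. J., and N. K. Bakirov (2003). Extremal probabilities for Gaussian quadratic forms. \emph{Probab. Theory Related Fields} 126, 184--202.

\bibitem[van Zwet(1964)]{vZ} van Zwet, W. R. (1964). \emph{Convex Transformations of Random Variables}. Mathematisch Centrum, Amsterdam.

\bibitem[Vlassis and Thomas(2026)]{VT} Vlassis, N., and P. S. Thomas (2026). An exact distribution-free test for means of nonnegative random variables. Preprint.

\bibitem[Whitt(1985)]{Wh} Whitt, W. (1985). Uniform conditional variability ordering of probability distributions. \emph{J. Appl. Probab.} 22, 619--633.

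\bibitem[Zhu and Duchi(2026)]{ZD} Zhu, Y., and J. C. Duchi (2026). Finite-sample nonparametric mean tests: leave-one-out duality and asymptotic optimality. arXiv:2609.05360.

\end{thebibliography}

\end{document}
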